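\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\nap}{\nabla^\perp}
\newcommand{\nab}{\tilde\nabla}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the structure theorem for\\ submanifolds with
nonparallel\\ first normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Tojeiro showed that a Euclidean submanifold whose osculating
spaces move, but in at most six independent directions, lies in a ruled
submanifold of a special kind. We give a short self-contained proof of their
theorem, in which the bound on the dimension of the rulings comes from one
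extremal choice and a dimension count. We also show that six cannot be
replaced by a larger number.
\end{abstract}

The first and second derivatives of an immersion into Euclidean space span, at
each point, its osculating space. When this space does not depend on the point,
a connected submanifold lies in a translate of it. This paper is about what
happens when the osculating spaces keep their dimension but move.

For an isometric immersion $f\colon M^n\to\R^N$, the osculating space at $x$ is
$f_*T_xM\oplus N_1^f(x)$, where the \emph{first normal space} $N_1^f(x)$ is
spanned by the values of the second fundamental form $\alpha_f$. Suppose that
the first normal spaces have constant dimension $p$, and let $Q$ be the bundle
orthogonal to the osculating spaces. The $N_1^f$-components of the derivatives
of sections of $Q$ span subspaces $\Sal(x)\subset N_1^f(x)$, whose dimension
$s$ counts the directions in which the osculating spaces move.

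Extending their work \cite{DT94} on the case $p\leq 3$, Dajczer and Tojeiro
\cite{DT} described the immersions for which $s$ is constant and $0<s\leq 6$.
Along an open dense subset, such an immersion is ruled or extends to a ruled
one. The rulings have codimension at most $s$, and $\Sal$ is constant along
them.

The heart of their theorem is that the shape operators in the directions of
$\Sal$ have a common kernel of dimension at least $n-s$. The proof in \cite{DT}
uses Moore's lemma on regular elements of bilinear forms \cite{Mo}, an
iteration, and a division into cases according to two ranks. We know of no
earlier proof by another method. Here we take a largest subspace of $\Sal$ that
satisfies the corresponding estimate, and one dimension count shows that it can
be proper only if $s\geq 7$. The argument takes place at a single point and
needs neither generic choices nor cases.

The geometric part also becomes shorter. The extension that we use is the one
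built in \cite{DT}, and we take from there the description of the common kernel
by the Codazzi equation and the commutation of derivatives in
Lemma~\ref{derived}. Applying that commutation to $Q$ itself removes the
other use of Moore's lemma. We then observe that the extension has the same
osculating spaces as $f$, and read off its properties from this fact.
Differentiating osculating bundles is a classical device of projective
differential geometry; see \cite{GH}, and \cite{DDI} for a related theorem that
places varieties with a small higher fundamental form in scrolls. Our proof
uses no result from any of these papers.

It is remarked in \cite{DT} that the argument given there stops working at
$s=7$. The examples in the last section show that the theorem itself fails for
every $s\geq 7$.

\section{The result}

This section fixes the terminology and states the theorem of \cite{DT}.
\vspace{1.5ex}

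An isometric immersion $f\colon M^n\to\R^N$ is \emph{locally substantial} if it
maps no nonempty open set into an affine hyperplane, and \emph{$1$-regular} if
$p=\dim N_1^f(x)$ is constant. In the latter case, let $Q$ be the orthogonal
complement of $N_1^f$ in the normal bundle. Each $\mu\in Q(x)$ determines a
linear map
$$
\phi_\mu\colon T_xM\to N_1^f(x),\qquad \phi_\mu X=(\nap_X\mu)_{N_1^f},
$$
which does not depend on how $\mu$ is extended to a section of $Q$. We write
$\Sal(x)=\Sal_f(x)$ for the sum of the images of these maps and $s(x)$ for its
dimension, and call $N_1^f$ \emph{nonparallel} if $s(x)>0$ everywhere.

Let $A_\xi$ denote the shape operator in the direction $\xi$. It vanishes for
$\xi\in Q$, and $\xi\mapsto A_\xi$ is injective on $N_1^f$. For a subspace
$U\subset N_1^f(x)$ we set
$$
\N(U)=\bigcap_{\xi\in U}\ker A_\xi .
$$
Thus $\N(N_1^f(x))$ is the \emph{relative nullity} subspace, whose dimension is
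denoted by $\nu_f(x)$.

We call $f$ \emph{$d$-ruled} if $M^n$ carries a foliation of dimension $d$ whose
leaves, the \emph{rulings}, are mapped onto open pieces of affine subspaces. An
\emph{extension} of $f$ is an isometric immersion $F\colon\hat M^m\to\R^N$,
$m>n$, whose composition with some isometric embedding $M^n\to\hat M^m$ is $f$.

\begin{theorem}[Dajczer--Tojeiro]\label{main}
Assume that the isometric immersion $f\colon M^n\to\R^N$ is $1$-regular and
locally substantial, and that $s(x)$ has a constant value $s\leq 6$ with
$0<s<n$.
\begin{itemize}
\item[(i)] If $s=p$, then $\nu_f\geq n-p$.
\item[(ii)] If $1=s<p$, then there is an extension
$F\colon\hat M^{n+p-1}\to\R^N$ of $f$ with $\nu_F=n+p-2$ whose first normal
bundle is a nonparallel line bundle.
\item[(iii)] If $1<s<p$, then there are open sets $U_{k,d}$ with dense union,
indexed by $d\geq n-s$ and $n-d\leq k\leq q:=n-d+p-s$, with the following
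properties.
\begin{itemize}
\item[(a)] On $U_{q,d}$ the immersion $f$ is $d$-ruled, with $\Sal_f$ constant
in $\R^N$ along each ruling.
\item[(b)] For $k<q$, the restriction of $f$ to $U_{k,d}$ has an
$(n+p-k-s)$-ruled extension $F\colon\hat M^{n+q-k}\to\R^N$. The bundle $N_1^F$
is nonparallel and has rank $p+k-q$, and $\Sal_F$ is constant along each
ruling. When $k=n-d$, the rulings are the leaves of relative nullity of $F$.
\end{itemize}
For $s=2$, the sets $U_{k,d}$ with $k\geq 5$ are empty.
\end{itemize}
\end{theorem}

The integers $d$ and $k$ are defined in the next section and agree with those
of \cite{DT}. The proof does not use that $f$ is locally substantial.

\section{The ruled extension}

In this section we obtain the extension by differentiating $Q$ twice. We assume
only that $f$ is $1$-regular and that $s$ is constant.
\vspace{1.5ex}

We identify $TM$ with $f_*TM$ and regard all bundles as subbundles of
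$M^n\times\R^N$. The symbol $\nab$ stands for ordinary differentiation, and
$V^\perp$ for the orthogonal complement of $V$ in $\R^N$. Given a subbundle $V$,
set
$$
V'(x)=V(x)+\spa\{\nab_X\xi : X\in T_xM,\ \xi \mbox{ a local section of } V\}.
$$
We say that $V$ is \emph{parallel along} a vector field $Y$ if $\nab_Y$
preserves the sections of $V$. In that case $V^\perp$ is also parallel along
$Y$.

\begin{lemma}\label{derived}
Suppose that $V'$ has constant dimension. Then
$((V')^\perp)'\subset V^\perp$, and $V'$ is parallel along every vector field
along which $V$ is parallel.
\end{lemma}

\begin{proof}
For sections $\xi$ of $V$ and $\eta$ of $(V')^\perp$ we have
$\langle\eta,\xi\rangle=0$ and
$\langle\nab_X\eta,\xi\rangle=-\langle\eta,\nab_X\xi\rangle=0$. If $V$ is
parallel along $Y$, then $\nab_Y\xi$ and
$$
\nab_Y\nab_X\xi=\nab_X\nab_Y\xi+\nab_{[Y,X]}\xi
$$
lie in $V'$, and the sections $\xi$ and $\nab_X\xi$ locally generate $V'$.
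\end{proof}

The osculating bundle of $f$ is $(TM)'=Q^\perp$. For a section $\mu$ of $Q$ we
have $A_\mu=0$, so $\nab_X\mu\equiv\phi_\mu X$ modulo $Q$. Hence
$$
P:=Q'=Q\oplus\Sal
$$
is a normal subbundle, and $P^\perp$ has rank $n+p-s$. Define
$$
D(x)=\bigcap_{\mu\in Q(x)}\ker\phi_\mu
\qquad\mbox{and}\qquad
\Delta(x)=P'(x)^\perp .
$$
Thus $D(x)$ consists of the $Y\in T_xM$ such that $\nab_Y\mu\in Q(x)$ for all
sections $\mu$ of $Q$. In particular, $P$, $\Sal=P\cap Q^\perp$, $D$ and
$\Delta$ are determined by $Q$ alone. Finally, put
$$
d=\dim D(x),\qquad k=\dim P'(x)-\rank P,\qquad q=n-d+p-s,
$$
so that
\begin{equation}\label{dimDelta}
\dim\Delta(x)=n+p-s-k=d+q-k.
\end{equation}

\begin{lemma}\label{kernel}
At every point, $\ker\phi_\mu=\N(\im\phi_\mu)$ for all $\mu\in Q$, and
$$
D=\N(\Sal)=TM\cap\Delta .
$$
Moreover, $n-d\leq k\leq q$.
\end{lemma}

\begin{proof}
Since the shape operators vanish on $Q$, the Codazzi equation for a section of
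$Q$ reads
\begin{equation}\label{codazzi}
A_{\phi_\mu X}Y=A_{\phi_\mu Y}X .
\end{equation}
The right-hand side vanishes for all $X$ exactly when $\phi_\mu Y=0$. This is
the first assertion, and intersecting over $\mu$ gives $D=\N(\Sal)$. A tangent
vector $Y$ is orthogonal to $P$, and
$\langle\nab_X\xi,Y\rangle=-\langle A_\xi Y,X\rangle$ for any section $\xi$ of
$P$. Therefore $TM\cap\Delta=\N(\Sal)$.

By (\ref{dimDelta}), the inclusion $D\subset\Delta$ gives $k\leq q$. The space
$TM+\Delta$ has dimension $n+q-k$ and lies in $P^\perp$. So $q-k\leq p-s$, that
is, $k\geq n-d$.
\end{proof}

\begin{lemma}\label{parallel}
If $d$ is constant, then $k\leq s(n-d)$. If $k$ is constant as well, then $\Sal$
and $\Delta$ are parallel along $D$.
\end{lemma}

\begin{proof}
By definition $Q$ is parallel along $D$, hence so is $P=Q'$ by
Lemma~\ref{derived}. The tensor $(X,\xi)\mapsto\nab_X\xi \bmod P$ on
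$TM\times P$ therefore vanishes when $X\in D$, and it also vanishes when
$\xi\in Q$. Its values span $P'/P$, which gives $k\leq s(n-d)$. If $k$ is
constant, a second use of Lemma~\ref{derived} shows that $P'$ is parallel along
$D$. The same then holds for $\Sal=P\cap Q^\perp$ and $\Delta=(P')^\perp$.
\end{proof}

\begin{proposition}\label{extension}
Suppose that $d$ and $k$ are constant, and let $r=q-k$. There is an isometric
immersion $F\colon\hat M^{n+r}\to\R^N$, equal to $f$ if $r=0$ and an extension
of $f$ otherwise, such that:
\begin{itemize}
\item[(a)] $N_1^F$ has rank $p-r$ and $\Sal_F$ has rank $s$.
\item[(b)] $F$ is $(d+r)$-ruled and $\Sal_F$ is constant along each ruling.
\item[(c)] If $k=n-d$, the rulings are the leaves of relative nullity of $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi\colon\Lambda\to M^n$ be the orthogonal complement of $D$ in $\Delta$, a
vector bundle of rank $r$, and define on its total space
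$$
F(x,\lambda)=f(x)+\lambda .
$$
Write $\hat V$ for the pullback by $\pi$ of a bundle $V$. Since $\pi$ is a
submersion, pulling back commutes with the operation $V\mapsto V'$.
Lemma~\ref{derived} gives
$$
\Delta'\subset P^\perp\qquad\mbox{and}\qquad (P^\perp)'\subset Q^\perp .
$$
Now $(x,\lambda)\mapsto\lambda$ is a section of $\hat\Delta$, and
$TM\subset P^\perp$. So the first derivatives of $F$ lie in $\hat P^\perp$, and
its second derivatives lie in $\hat Q^\perp$.

Along the zero section, $F$ is an immersion because $\Lambda\cap TM=0$ by
Lemma~\ref{kernel}. There its first and second derivatives span $\hat Q^\perp$,
because those of $f$ already do. Both properties persist on an open
neighborhood $\hat M^{n+r}$ of the zero section, to which we give the metric
induced by $F$. The zero section is then an isometric embedding, and
\emph{the osculating bundle of $F$ is $\hat Q^\perp$}.

It follows that $N_1^F$ has rank $(n+p)-(n+r)=p-r$, and that the objects
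attached to $F$ are
$$
Q_F=\hat Q,\qquad \Sal_F=\hat\Sal,\qquad \Delta_F=\hat\Delta,\qquad
D_F=\pi_*^{-1}(D).
$$
This proves (a). The bundles $D_F$ and $\Delta_F$ both have rank $d+r$, so they
are equal by Lemma~\ref{kernel} applied to $F$. By Lemma~\ref{parallel} applied
to $F$, the bundles $D_F$ and $\Sal_F$ are then parallel along $D_F$. Hence $D_F$
is integrable, and along each leaf both the tangent space of the leaf and
$\Sal_F$ are constant in $\R^N$. This proves (b). If $k=n-d$, then $p-r=s$. So
$N_1^F=\Sal_F$, and $D_F=\N(\Sal_F)$ is the relative nullity distribution of $F$.
\end{proof}

\section{The proof}

It remains to bound $d$ from below, and only here is the assumption $s\leq 6$
needed. We use that the symmetric operators vanishing on a given subspace of
codimension $j$ form a space of dimension $j(j+1)/2$.

\begin{lemma}\label{estimate}
If $s\leq 6$, then $d\geq n-s$ at every point.
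\end{lemma}

\begin{proof}
Fix a point $x$. Among the subspaces $U\subset\Sal(x)$ that satisfy
\begin{equation}\label{good}
\dim U+\dim\N(U)\geq n,
\end{equation}
choose one of largest dimension. Since $D=\N(\Sal)$, it suffices to show that
$U=\Sal(x)$. Otherwise there is $\mu\in Q(x)$ such that $R=\im\phi_\mu$ is not
contained in $U$. Let $\rho=\dim R$. Since $\N(R)=\ker\phi_\mu$, the subspace $R$
satisfies (\ref{good}), and so $\dim U\geq\rho$.

Let $a$ and $b$ be the codimensions in $T_xM$ of
$$
H=\phi_\mu^{-1}(U)\qquad\mbox{and}\qquad K=\N(U)+\ker\phi_\mu ,
$$
respectively. Both subspaces contain $\ker\phi_\mu$. Hence $\phi_\mu(H)=U\cap R$
has dimension $\rho-a$, and $\phi_\mu(K)=\phi_\mu(\N(U))$ has dimension
$\rho-b$. As $\N(U+R)=\N(U)\cap\ker\phi_\mu$, we obtain
$$
\dim(U+R)=\dim U+a,\qquad \dim\N(U+R)=\dim\N(U)-(\rho-b).
$$
By the choice of $U$, the larger space $U+R$ violates (\ref{good}). Therefore
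$$
\rho>a+b .
$$

On the other hand, (\ref{codazzi}) gives
$$
A_{\phi_\mu X}Y=A_{\phi_\mu Y}X=0\qquad\mbox{for } X\in K \mbox{ and } Y\in H,
$$
as one sees separately for $X\in\N(U)$ and for $X\in\ker\phi_\mu$. So the shape
operators of $\phi_\mu(K)$ vanish on $H$, and those of $\phi_\mu(H)$ vanish on
$K$. Since $\xi\mapsto A_\xi$ is injective on $\Sal(x)$, it follows that
$$
a<\rho-b\leq\frac{a(a+1)}{2}
\qquad\mbox{and}\qquad
b<\rho-a\leq\frac{b(b+1)}{2}.
$$
Thus $a,b\geq 2$ and $\rho\geq 5$. But then
$s\geq\dim(U+R)\geq\rho+a\geq 7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $s=p$, then $D=\N(\Sal)$ is the relative nullity subspace, and (i) is
Lemma~\ref{estimate}.

Let $1=s<p$. Since $\Sal\neq 0$ we have $d<n$, so $d=n-1$ everywhere by
Lemma~\ref{estimate}. Lemmas \ref{kernel} and \ref{parallel} then give $k=1$
everywhere. Thus Proposition~\ref{extension} applies on all of $M^n$, with
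$r=p-1$, and yields (ii).

Let $1<s<p$, and let $U_{k,d}$ be the interior of the set on which the functions
$k$ and $d$ take the indicated values. These functions are bounded, integer
valued and semicontinuous, so the union of the $U_{k,d}$ is dense. The ranges of
the indices are given by Lemmas \ref{kernel} and \ref{estimate}. On each
$U_{k,d}$ we apply Proposition~\ref{extension}. For $k=q$ it gives (a). For
$k<q$ it gives (b), because $d+r=n+p-k-s$ and $p-r=p+k-q$. Finally, on a
nonempty $U_{k,d}$ we have $k\leq s(n-d)\leq s^2$ by Lemmas \ref{parallel} and
\ref{estimate}, so $k\leq 4$ when $s=2$.
\end{proof}

\section{Examples}

In this section we construct, for each $s\geq 7$, an immersion with $s=p=n-1$
and $\nu_f=0$. It meets every hypothesis of Theorem~\ref{main} other than
$s\leq 6$, and it violates (i).
\vspace{1.5ex}

Let $W$ be a space of cubic forms on $\R^n$ with basis $C_1,\dots,C_m$, and let
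$g_1,\dots,g_p$ be a basis of the span $W_1$ of their first partial derivatives.
Consider, with the induced metric, the graph
$$
f(u)=(u,g_1(u),\dots,g_p(u),C_1(u),\dots,C_m(u))\in\R^{n+p+m}.
$$
It is locally substantial, since its components and the constant $1$ are
linearly independent polynomials. The span of these polynomials is closed under
differentiation, hence under translation. So, for each $x\in\R^n$, the formula
$$
\langle f(u)-f(x),\xi\rangle=\ell(u-x)+g(u-x)+C(u-x)
$$
identifies the vectors $\xi\in\R^{n+p+m}$ with the triples
$(\ell,g,C)\in(\R^n)^*\oplus W_1\oplus W$.

The vector $\xi$ is normal at $x$ exactly when $\ell=0$, and then
$\langle A_\xi X,Y\rangle=\partial_X\partial_Yg$. Therefore $Q(x)$ consists of
the triples $(0,0,C)$, and $N_1^f$ has rank $p$. For fixed $C$, these triples
define a section $\mu$ of $Q$. Differentiating the formula with respect to $x$
shows that $\nab_X\mu$ corresponds to $(0,-\partial_XC,0)$. Hence $Q'$ is the
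whole normal bundle, that is, $s=p$. Moreover, $Y$ lies in the relative nullity
exactly when $\partial_Yg=0$ for all $g\in W_1$.

Now let $n=8$, and let $W$ be spanned by
$$
C_1=v_1y_1^2+v_2y_1y_2+v_3y_2^2,\qquad C_2=w_1y_1^2+w_2y_1y_2+w_3y_2^2 .
$$
A basis of $W_1$ is formed by the seven quadrics
$$
y_1^2,\quad y_1y_2,\quad y_2^2,
$$
$$
2v_1y_1+v_2y_2,\quad v_2y_1+2v_3y_2,\quad 2w_1y_1+w_2y_2,\quad w_2y_1+2w_3y_2 .
$$
If $\partial_Y$ annihilates all of them, then the first three show that $Y$ has
no $y$-components, and the last four then show that $Y=0$. We obtain an
immersion of $\R^8$ into $\R^{17}$ with $s=p=7$ and $\nu_f=0$. Adding $j$ new
variables $t_1,\dots,t_j$ and the cubics $t_1^3,\dots,t_j^3$ gives $n=8+j$,
$s=p=7+j$ and $\nu_f=0$.

The first example realizes the values $\rho=5$ and $a=b=2$ in the proof of
Lemma~\ref{estimate}, which correspond to the numerical case singled out in the
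remark in \cite{DT}. The ingredients are classical. Each $C_i$ is Perazzo's
cubic \cite{Pe}, and a form of the same shape underlies Stanley's nonunimodal
Hilbert function \cite{St}.

\end{document}
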